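\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,lmodern,geometry}

\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\EE}{\mathcal E}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\newcommand{\step}[1]{\smallskip\noindent{\bf\em Step #1:}}

\begin{document}

\title[Expected improvement with Gaussian covariance]{The asymptotic design of the expected improvement\\ algorithm with Gaussian covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
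We determine where the expected improvement algorithm with the Gaussian kernel places its evaluations in a box. The objective is either a sample path of the prior or a function in the native space with a unique maximizer. In dimension two and higher the evaluation points are dense, and their distribution converges to the product arcsine law regardless of the objective. In dimension one they converge to the maximizer whenever it is an interior point. In both cases the optimization error decays doubly exponentially, and we identify its almost sure order on sample paths.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many problems in engineering design and machine learning require the global optimization of a function that is expensive to evaluate. Bayesian optimization treats such a function as a realization of a Gaussian process and selects each evaluation from the conditional law given the previous ones. Its best known selection rule is {\em expected improvement} (EI), due to Mo\v{c}kus \cite{mockus} and popularized by Jones, Schonlau and Welch \cite{jones}. The rule weighs the refinement of good regions against the exploration of uncertain ones. A basic question is how it divides its evaluations between the two in the long run.

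We study this question for the problem
\[
 \max\nolimits_{x\in K} f(x),\qquad K=[-h_1,h_1]\times\dots\times[-h_d,h_d],\qquad h_i>0,
\]
when the prior is the centered Gaussian process $\xi$ with the {\em Gaussian}, or squared exponential, covariance
\[
 G(x,y)=\exp\bigl(-|x-y|^2/2\bigr).
\]
Any box, any fixed length scales and variance, and any known constant mean reduce to this case by affine changes of variables.

Given $\xi(x_i)=f(x_i)$ for $i\le n$, the variable $\xi(x)$ is normal with some mean $m_n(x)$ and standard deviation $\sigma_n(x)$. Starting from distinct points $x_1,\dots,x_{n_0}\in K$, the algorithm chooses for $n\ge n_0$
\begin{subequations}\label{eq:EI}
\begin{align}
 x_{n+1}&\in\arg\max\nolimits_{x\in K} I_n(x),\\
 I_n(x)&=\E\bigl(m_n(x)+\sigma_n(x)Z-M_n\bigr)_+,\qquad M_n=\max\nolimits_{i\le n}f(x_i),
\end{align}
\end{subequations}
where the expectation is over a standard normal variable $Z$. The function $I_n$ vanishes at $x_1,\dots,x_n$ and is positive elsewhere, so no point is selected twice. We call $(x_n)$ the {\em design} and write
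\[
 x_*=\arg\max\nolimits_K f,\qquad f_*=f(x_*),\qquad \Delta_n=f_*-M_n,\qquad \rho_n=\frac1n\sum\nolimits_{i=1}^n\delta_{x_i}.
\]

Vazquez and Bect \cite{vazquez} proved that the design is dense, both for functions in the native space of the kernel and for almost every sample path, if the kernel has their {\em no-empty-ball} property. Mat\'ern kernels have this property, but the Gaussian kernel does not. Yarotsky \cite{yarotsky} then showed that density can fail for the Gaussian kernel. In his example $d=1$, the objective is the kernel itself, the algorithm starts at the optimizer, and the design converges to that point. These works leave open whether such a collapse is typical and whether it occurs in higher dimensions. Density, when it holds, also says nothing about the proportion of evaluations spent away from $x_*$. That proportion governs the cumulative regret, which has recently been studied in \cite{critical,wang}.

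More is known about the error $\Delta_n$. It tends to zero almost surely for every continuous Gaussian prior \cite{bect}. Worst-case rates over balls of the native space were proved by Bull \cite{bull} and recently sharpened by Vazquez and Petit (see the account in \cite{thompson}). For the Gaussian kernel, Yarotsky \cite{yarotsky2} obtained exponential convergence for analytic objectives when $d=1$. On smooth sample paths, a different algorithm of branch and bound type has the rate $\exp(-cn/(\log n)^{d/4})$ \cite{defreitas}.

Our main results, stated in Section~\ref{sec:long}, settle the density question for the Gaussian kernel. They hold for almost every sample path, and for every function in the native space with a unique maximizer. If $d\ge2$, then
\begin{equation}\label{eq:arcsine}
 \rho_n\longrightarrow\rho_K\quad\text{weakly},\qquad \rho_K(dx)=\prod_{i=1}^d\frac{dx^{(i)}}{\pi\sqrt{h_i^2-(x^{(i)})^2}},
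\end{equation}
where $x^{(i)}$ denotes the $i$-th coordinate. The design is therefore dense, its limit does not depend on $f$, and the cumulative regret grows linearly. The same is true if $d=1$ and $f'(x_*)\ne0$, in which case $x_*$ is an endpoint. If $d=1$ and $f'(x_*)=0$, then instead
\[
 x_n\longrightarrow x_*\qquad\text{and}\qquad\sum\nolimits_n\bigl(f_*-f(x_n)\bigr)<\infty.
\]
Thus the collapse found in \cite{yarotsky} always occurs at interior maxima in one dimension, and never occurs in higher dimensions for these objectives. {\it We know of no earlier identification of the limit distribution of an EI design on a domain of dimension at least two.}

The proof also yields the speed of convergence. Put
\[
 k_n=(d!\,n)^{1/d}.
\]
For $d\ge2$ and almost every sample path whose maximizer is not a vertex of $K$, we obtain
\[
 \log\log(1/\Delta_n)=k_n\log k_n+O(k_n).
\]
For $d=1$ the left-hand side is of order $n$. All statements concern the algorithm \eqref{eq:EI} as written, with a fixed prior, exact evaluations and exact maximization of $I_n$.

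The role of the dimension can be seen from the size of $\log(1/\max I_n)$. Exploration of $K$ keeps this quantity below $e^{k_n\log k_n+O(k_n)}$, whereas a bounded number of evaluations close to $x_*$ is enough to double it. So there is room for only about $k_n\log k_n$ steps of local refinement, and this is $o(n)$ exactly when $d\ge2$. The remaining steps nearly maximize the conditional variance, which forces the arcsine law.

Several of our tools are adapted from approximation theory. Bounding greedy selections by Gram determinants goes back to \cite{devore}; see \cite{wenzel} for kernels. The equidistribution of configurations with nearly maximal determinant is a kernel analogue of the theorem on Fekete points in \cite{berman}. We prove it directly, by a dimension count in the manner of Landau \cite{landau} and a sampling formula with Gaussian window \cite{qian}. These estimates are the subject of Section~\ref{sec:kernel}. In Section~\ref{sec:count} we bound the number of steps that do not explore, and Section~\ref{sec:long} combines the two.

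\section{Conditional Variances of the Gaussian Kernel}\label{sec:kernel}

Let $w(x)=e^{-|x|^2/2}$ and $e_\alpha(x)=x^\alpha/\sqrt{\alpha!}$ for $\alpha\in\N_0^d$. Then
\begin{equation}\label{eq:features}
 G(x,y)=w(x)w(y)\sum\nolimits_\alpha e_\alpha(x)e_\alpha(y),
\end{equation}
and the functions $we_\alpha$ form an orthonormal basis of the native (reproducing kernel Hilbert) space $\HH$. Its elements are entire functions, and its norm $\|\cdot\|$ is invariant under translations and rotations. The functions $G_x=G(\cdot,x)$ satisfy $\|G_x\|=1$ and $\|G_x-G_y\|\le|x-y|$.

For a finite set $Y$, the conditional standard deviation of $\xi(x)$ given $\xi|_Y$ is
\begin{equation}\label{eq:dual}
 \sigma(x|Y)=\dist\bigl(G_x,\spn\{G_y:y\in Y\}\bigr)=\sup\{F(x):\|F\|\le1,\ F|_Y=0\}.
\end{equation}
It decreases when $Y$ grows. The same formula holds for other bounded linear functionals on $\HH$. We write $\sigma^{(j)}(x|Y)$ for the conditional standard deviation of $\partial_j\xi(x)$. The Gram matrix $G[Y]$ of $Y=\{y_1,\dots,y_n\}$ satisfies
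\begin{equation}\label{eq:gram}
 \det G[Y]=\prod\nolimits_{i=1}^n\sigma(y_i|y_1,\dots,y_{i-1})^2.
\end{equation}
In this section $c,C>0$ depend only on $K$, unless stated otherwise.

\subsection{Local estimates}
We call a sequence $y_1,y_2,\dots$ {\em $\theta$-independent} if $\sigma(y_i|y_1,\dots,y_{i-1})\ge\theta$ for all $i$. Small balls contain only short sequences of this kind.

\begin{lemma}\label{lem:ball}
 Let $0<r\le1/2$ and $0<\theta\le1$. A $\theta$-independent sequence in a ball of radius $r$ has fewer than $2\,(2+2\log\theta/\log r)^d$ terms.
\end{lemma}
\begin{proof}
 We may center the ball at the origin. Let $j=\lfloor2\log\theta/\log r\rfloor+2$ and $D=j^d$. For $|y|\le r$, the squared distance of $G_y$ from $\spn\{we_\alpha:|\alpha|<j\}$ equals
 \[
  e^{-|y|^2}\sum\nolimits_{i\ge j}|y|^{2i}/i!\le r^{2j},
 \]
 and this span has dimension at most $D$. Suppose the sequence has $2D$ terms. Their Gram matrix has trace $2D$, and the sum of its $D$ smallest eigenvalues is at most $2Dr^{2j}$. By \eqref{eq:gram} and the inequality of arithmetic and geometric means, $\theta^{4D}\le2^D(2r^{2j})^D$. Hence $\theta^2\le2r^j\le r^{j-1}$, contrary to the choice of $j$.
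\end{proof}

For $d=1$, bounds on $\sigma$ of the following type appear in \cite[Theorem~2]{yarotsky}.

\begin{lemma}\label{lem:product}
 Let $Y\subset K$ have $n\ge1$ points and let $x\in K$. Then for all $j$
 \begin{equation}\label{eq:prod_lower}
  \min\{\sigma(x|Y),\sigma^{(j)}(x|Y)\}\ge(Cn)^{-n}\prod\nolimits_{y\in Y}|x-y|.
 \end{equation}
 If $d=1$, then moreover
 \begin{equation}\label{eq:prod_upper}
  \|F^{(n)}\|_\infty\le\sqrt{2^nn!}\,\|F\|\quad\text{for }F\in\HH,\qquad \sigma(x|Y)\le\sqrt{2^n/n!}\,\prod\nolimits_{y\in Y}|x-y|.
 \end{equation}
\end{lemma}
\begin{proof}
 We may assume $x\notin Y$. If $P$ is a polynomial of degree at most $n$ and $u$ is a unit vector, then $\|\langle\cdot,u\rangle wP\|\le\sqrt{n+1}\,\|wP\|$. For a coordinate vector this is read off from the basis $we_\alpha$, and the general case follows by rotation. Therefore the two functions
 \[
  F(z)=w(z)\prod\nolimits_{y\in Y}\Bigl\langle z-y,\frac{x-y}{|x-y|}\Bigr\rangle,\qquad F_j(z)=(z^{(j)}-x^{(j)})F(z)
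 \]
 have norm at most $(\sqrt{n+1}+|h|)^{n+1}\le(Cn)^n$. They vanish on $Y$, and $F(x)=\partial_jF_j(x)=w(x)\prod_y|x-y|$. This gives \eqref{eq:prod_lower}.

 For $d=1$ we have $\|\partial_x^nG_x\|^2=\E Z^{2n}\le2^nn!$, which is the first bound in \eqref{eq:prod_upper}. If $F$ vanishes on $Y$, the error formula of polynomial interpolation gives $|F(x)|\le\|F^{(n)}\|_\infty\prod_y|x-y|/n!$. The second bound now follows from \eqref{eq:dual}.
\end{proof}

\subsection{Large determinants and the arcsine law}
We parametrize $K$ by $x^{(i)}=h_i\cos t_i$ with $t\in[0,\pi]^d$. In these coordinates $\rho_K$ is the uniform distribution. Define
\[
 T_\alpha(x)=\prod\nolimits_i\cos(\alpha_it_i),\qquad\lambda_\alpha=\prod\nolimits_i\frac{(h_i/2)^{2\alpha_i}}{\alpha_i!}.
\]
Let $\mu_1\ge\mu_2\ge\dots$ be the numbers $\lambda_\alpha$ in decreasing order. They satisfy $c^{|\alpha|}\le|\alpha|!\,\lambda_\alpha\le C^{|\alpha|}$, and the number of $\alpha$ with $|\alpha|\le j$ lies between $j^d/d!$ and $(j+d)^d/d!$. Stirling's formula therefore gives
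\begin{equation}\label{eq:mu}
 \log(1/\mu_n)=k_n\log k_n+O(k_n).
\end{equation}
It also gives, for each fixed $\delta>0$ and all large $n$,
\begin{equation}\label{eq:tail}
 \sum\nolimits_{|\alpha|>(1+\delta)k_n}\lambda_\alpha\le e^{-k_n}\mu_n.
\end{equation}

\begin{theorem}\label{thm:fekete}
 Every set $Y\subset K$ of $n$ points satisfies
 \begin{equation}\label{eq:two}
  \max\nolimits_{x\in K}\sigma(x|Y)^2\ge c\,\mu_{n+1},\qquad\det G[Y]\le(Cn)^n\mu_1\cdots\mu_n.
 \end{equation}
 If a sequence of sets $Y\subset K$ with $n=|Y|\to\infty$ satisfies
 \begin{equation}\label{eq:nearmax}
  \det G[Y]\ge e^{-o(nk_n)}\mu_1\cdots\mu_n,
 \end{equation}
 then their empirical measures converge weakly to $\rho_K$.
\end{theorem}

The proof rests on two lemmas. The first shows that the kernel is diagonal in the Chebyshev basis up to constants.

\begin{lemma}\label{lem:chebyshev}
 For every finitely supported signed measure $\nu$ on $K$,
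 \[
  c\sum\nolimits_\alpha\lambda_\alpha\Bigl(\int wT_\alpha\,d\nu\Bigr)^2\le\iint G\,d\nu\,d\nu\le C\sum\nolimits_\alpha\lambda_\alpha\Bigl(\int wT_\alpha\,d\nu\Bigr)^2.
 \]
\end{lemma}
\begin{proof}
 Let first $d=1$ and $h=h_1$. Put $\tau_0=1$, $\tau_a=2\cos(at)$ for $a\ge1$, and $\phi_a=\sqrt{\lambda_a}\,\tau_a$. We have $e_b=\sqrt{\lambda_b}\,(2\cos t)^b$, and for $b\ge1$
 \[
  (2\cos t)^b=\sum_{j\le b/2}\binom bj\tau_{b-2j},\qquad\tau_b=\sum_{j\le b/2}(-1)^j\frac b{b-j}\binom{b-j}j(2\cos t)^{b-2j}.
 \]
 For $b=a+2j$ let $R=\sqrt{a!\,b!}/(a+j)!$. Since $R^2=\prod_{i=1}^j\frac{a+j+i}{a+i}\le\binom{2j}j$, we have $1\le R\le2^j$. The coefficient of $\phi_a$ in $e_b$ and the coefficient of $e_a$ in $\phi_b$ have the absolute values
 \[
  \frac{(h^2/4)^j}{j!}\,R\le\frac{(h^2/2)^j}{j!}\qquad\text{and}\qquad\frac b{a+j}\,\frac{(h^2/4)^j}{j!\,R}\le\frac{2(h^2/4)^j}{j!},
 \]
 respectively. Both bounds are independent of $a$ and summable in $j$. Hence both changes of basis are bounded on $\ell^2$. For general $d$ the same holds for their tensor products. Since $\iint G\,d\nu\,d\nu=\sum_\alpha(\int we_\alpha\,d\nu)^2$ by \eqref{eq:features}, the claim follows.
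\end{proof}

The second lemma bounds the number of degrees of freedom that polynomials have on a part of $K$.

\begin{lemma}\label{lem:landau}
 Let $Q\subset K$ be a box and $\ve>0$. There are $\delta,\beta>0$ such that for all large $n$ the following holds. Some complex linear space of functions, of dimension at most $(\rho_K(Q)+\ve)n$, approximates every $T_\alpha$ with $|\alpha|\le(1+\delta)k_n$ within $e^{-\beta k_n}$, uniformly on $Q$.
\end{lemma}
\begin{proof}
 Fix $\delta\in(0,1)$ and an interval $J$. For large $\Omega$ put $B=(1+\delta)\Omega$ and
 \[
  \psi(t)=\frac{\sin(Bt)}{Bt}\,e^{-\Omega t^2/2}.
 \]
 This is the characteristic function of the density $v\mapsto\PP(|v-\sqrt\Omega Z|\le B)/(2B)$. Poisson summation gives
 \[
  \sum_{j\in\Z}e^{i\omega j\pi/B}\,\psi(t-j\pi/B)=\sum_{l\in\Z}p_l\,e^{i(\omega+2Bl)t},\qquad p_l=\PP\bigl(|\omega+2Bl-\sqrt\Omega Z|\le B\bigr).
 \]
 The $p_l$ sum to one, and $1-p_0\le2e^{-\delta^2\Omega/2}$ if $|\omega|\le\Omega$. For $t\in J$, the nodes $j\pi/B$ at distance more than $\delta$ from $J$ contribute $O(\Omega e^{-\delta^2\Omega/2})$ to the left-hand side. So all functions $e^{i\omega t}$ with $|\omega|\le\Omega$ are approximated on $J$, within $e^{-\delta^2\Omega/3}$, by one space of dimension at most $B(|J|+2\delta)/\pi+1$.

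 In the coordinates $t$, the box $Q$ is a product of intervals $J_i$, and $\rho_K(Q)=\prod_i(|J_i|/\pi)$. Let $k=k_n$. Each $T_\alpha$ in question is an average of exponentials $e^{i\omega\cdot t}$ with $|\omega|_1\le(1+\delta)k$. Cover this set of frequencies by cubes of a grid with side $2\Omega=\delta k$. The cubes lie in $\{|\omega|_1\le(1+(d+1)\delta)k\}$, so by comparing volumes there are at most $(1+(d+1)\delta)^dn/\Omega^d$ of them.

 For each cube take the tensor product of the above spaces, multiplied by the exponential belonging to its center. The sum of these spaces approximates every $T_\alpha$ within $2^de^{-\delta^3k/6}$. Its dimension is at most
 \[
  n\,(1+(d+1)\delta)^d\prod\nolimits_i\Bigl(\frac{(1+\delta)(|J_i|+2\delta)}\pi+\frac1\Omega\Bigr).
 \]
 It remains to take $\delta$ small and $\beta=\delta^3/7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fekete}]
 \step1 Take the $n+1$ multi-indices belonging to $\mu_1,\dots,\mu_{n+1}$. Some combination $P=\sum a_\alpha T_\alpha$ over these indices, with $\sum a_\alpha^2=1$, vanishes on $Y$. By orthogonality in $L^2(\rho_K)$ there is $x\in K$ with $P(x)^2\ge2^{-d}$. For any $\nu=\delta_x-\sum_{y\in Y}c_y\delta_y$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:chebyshev} give
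 \[
  w(x)^2P(x)^2=\Bigl(\sum\nolimits_\alpha a_\alpha\int wT_\alpha\,d\nu\Bigr)^2\le\frac C{\mu_{n+1}}\iint G\,d\nu\,d\nu.
 \]
 Minimizing over the $c_y$ proves the first bound in \eqref{eq:two}.

 \step2 Let $W$ be the matrix with rows $y\in Y$, columns $\alpha\in\N_0^d$ and entries
 \[
  W_{y\alpha}=\min\{1,\lambda_\alpha/\mu_n\}^{1/2}\,T_\alpha(y).
 \]
 By \eqref{eq:tail} with $\delta=1$, each row has squared norm at most $Cn$. We have $\lambda_\alpha=\max\{\lambda_\alpha,\mu_n\}\min\{1,\lambda_\alpha/\mu_n\}$, and the product of $\max\{\lambda_\alpha,\mu_n\}$ over any $n$ distinct multi-indices is at most $\mu_1\cdots\mu_n$. Lemma~\ref{lem:chebyshev}, the bound $w\le1$ and the Cauchy--Binet formula therefore yield
 \begin{equation}\label{eq:flat}
  \det G[Y]\le C^n\mu_1\cdots\mu_n\det(WW^\top).
 \end{equation}
 Hadamard's inequality now gives the second bound in \eqref{eq:two}.

 \step3 Assume \eqref{eq:nearmax}. Suppose that for some box $Q$ and some $\ve>0$ we have $|Y\cap Q|\ge(\rho_K(Q)+2\ve)n$ along a subsequence. Let $W_Q$ consist of the rows $y\in Y\cap Q$, and take $\delta,\beta$ from Lemma~\ref{lem:landau}. In $W_Q$, replace $T_\alpha$ by its approximant if $|\alpha|\le(1+\delta)k_n$, and by zero otherwise. The resulting matrix has rank at most $(\rho_K(Q)+\ve)n$. By \eqref{eq:tail}, its squared Hilbert--Schmidt distance from $W_Q$ is at most
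 \[
  Cn^2e^{-2\beta k_n}+ne^{-k_n}\le e^{-\beta'k_n}
 \]
 for some $\beta'>0$ and large $n$. Thus at least $\ve n$ eigenvalues of $W_QW_Q^\top$ are at most $e^{-\beta'k_n}$, and all of them are at most $Cn^2$. The inequalities of Fischer and Hadamard give
 \[
  \det(WW^\top)\le(Cn)^n\det(W_QW_Q^\top)\le(Cn)^{3n}e^{-\ve\beta'nk_n}.
 \]
 Together with \eqref{eq:flat} this contradicts \eqref{eq:nearmax}.

 Every weak limit point $\rho$ of the empirical measures therefore satisfies $\rho(Q)\le\rho_K(Q)$ for all relatively open boxes $Q$. Hence $\rho\le\rho_K$, and equality holds because both are probability measures.
\end{proof}

\section{Exploration and Exploitation}\label{sec:count}

We now turn to the algorithm. The following assumption is in force for the rest of the paper.

\begin{assumption}\label{ass}
 The initial points are fixed, and one of the following holds.
 \begin{enumerate}
  \item[(a)] $f\in\HH$ has a unique maximizer in $K$. Ties in \eqref{eq:EI} are broken arbitrarily.
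  \item[(b)] $f=\xi$ is a sample path of the prior. Ties are broken measurably with respect to the $\sigma$-field $\FF_n$ generated by the first $n$ observations.
 \end{enumerate}
\end{assumption}

In case (b) all assertions hold almost surely. From now on, constants and the meaning of ``large $n$'' may depend on $f$ and on the run of the algorithm. In case (b) they are random.

For the step $n\ge n_0$, which selects $x_{n+1}$, we write
\[
 \eta_n=I_n(x_{n+1}),\qquad L_n=\max\{0,\log(1/\eta_n)\},\qquad s_n=\sigma_n(x_{n+1}),\qquad g_n=f_*-f(x_{n+1}).
\]

\subsection{A priori estimates}
The next lemma allows us to treat the two cases together.

\begin{lemma}\label{lem:apriori}
 The function $f$ is entire and has a unique maximizer $x_*$ in $K$. With $q=2d+2$, there are $A,p\ge1$ such that for all $n\ge n_0$ and $x\in K$
 \begin{align}
  \|m_n\|&\le A\sqrt n,\tag{A1}\label{A1}\\
  \Delta_n&\le A\min\{1,\eta_n\}^{1/q},\tag{A2}\label{A2}\\
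  |x-x_*|^p&\le A\,(f_*-f(x)).\tag{A3}\label{A3}
 \end{align}
\end{lemma}
\begin{proof}
 In case (b) we can write $\xi=w\sum_\alpha Z_\alpha e_\alpha$ with independent standard normal $Z_\alpha$, and this series is almost surely entire. A continuous Gaussian process on a compact metric space, whose increments between distinct points have positive variance, almost surely has a unique maximizer \cite[Lemma~2.6]{kim}.

 In both cases, $|x-x_*|$ and $f_*-f(x)$ are continuous subanalytic functions on the compact set $K$ with the same zero set. The \L ojasiewicz inequality \cite[Theorem~6.4]{bierstone} bounds a power of the first by a multiple of the second. This is \eqref{A3}.

 In case (a), $m_n$ is the orthogonal projection of $f$ onto $\spn\{G_{x_1},\dots,G_{x_n}\}$. Hence $\|m_n\|\le\|f\|$ and $|f-m_n|\le\|f\|\sigma_n$. As in \cite{bull}, it follows that $\eta_n\ge I_n(x_*)\ge\Delta_n\PP(Z\ge\|f\|)$. Since $\Delta_n$ is bounded, \eqref{A2} holds.

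 In case (b), the conditional law of $\xi$ given $\FF_n$ is the same as for a fixed design (see \cite{bect}). The innovations $Z_i=(\xi(x_i)-m_{i-1}(x_i))/\sigma_{i-1}(x_i)$ are therefore independent and standard normal. Since $\|m_n\|^2=\sum_{i\le n}Z_i^2$, the law of large numbers gives \eqref{A1}.

 For \eqref{A2}, consider the nonincreasing sequence $J_n=\int_K(\xi-M_n)_+\,dx$. It satisfies $\E[J_n|\FF_n]=\int_KI_n\,dx\le|K|\eta_n$. For $j\ge0$ let $n(j)$ be the first $n\ge n_0$ with $\eta_n\le2^{-j}$. This is a stopping time, so
 \[
  \E\sum\nolimits_j2^{j/2}J_{n(j)}\mathbf 1_{\{n(j)<\infty\}}\le|K|\sum\nolimits_j2^{-j/2}<\infty.
 \]
 If $2^{-j-1}<\eta_n\le2^{-j}$, then $n\ge n(j)$, and hence $J_n\le J_{n(j)}\le C\eta_n^{1/2}$. On the other hand $J_n\ge c\Delta_n^{d+1}$, because $\xi$ is Lipschitz on the box $K$. This proves \eqref{A2}.
\end{proof}

For $n\le N$ the function $m_n$ is also the orthogonal projection of $m_N$, and $m_N$ interpolates $f$ at $x_1,\dots,x_N$. Thus \eqref{A1} implies
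\begin{equation}\label{eq:residual}
 |f(x_i)-m_n(x_i)|\le A\sqrt N\,\sigma_n(x_i)\qquad\text{for all }i,n\le N.
\end{equation}
We will use the elementary bounds
\begin{gather}
 (m_n-M_n)_+\le I_n\le(m_n-M_n)_++\sigma_n,\label{eq:EI_lin}\\
 e^{-z^2-5}\le\E(Z-z)_+\le e^{-z^2/2}\qquad\text{for }z\ge0.\label{eq:EI_exp}
\end{gather}
The lower bound in \eqref{eq:EI_exp} comes from the event $z+1\le Z\le z+2$.

\begin{lemma}\label{lem:step}
 For all $n\ge n_0$,
 \begin{gather}
  L_n\le Cn/\mu_{n+1},\label{eq:L}\\
  g_n\le\Delta_n+s_n\bigl(\sqrt{2L_n}+A\sqrt{n+1}\bigr),\label{eq:gap}\\
  \min\nolimits_{i\le n}|x_{n+1}-x_i|\ge e^{-L_n}/(2A\sqrt n).\label{eq:sep}
 \end{gather}
\end{lemma}
\begin{proof}
 By \eqref{eq:two} there is $x\in K$ with $c\mu_{n+1}\le\sigma_n(x)^2\le1$. Since $M_n$ is a value of $m_n$, we have $|M_n-m_n(x)|\le2A\sqrt n$. Then \eqref{eq:EI_exp} gives $\eta_n\ge\sigma_n(x)\exp(-4A^2n/\sigma_n(x)^2-5)$, which implies \eqref{eq:L}.

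 As $s_n\le1$, the upper bound in \eqref{eq:EI_exp} gives $M_n-m_n(x_{n+1})\le s_n\sqrt{2L_n}$. Together with \eqref{eq:residual} this yields \eqref{eq:gap}.

 Finally, for $i\le n$ we have $M_n\ge m_n(x_i)$ and $s_n\le|x_{n+1}-x_i|$. Hence \eqref{eq:EI_lin} gives $\eta_n\le(\|m_n\|+1)|x_{n+1}-x_i|$, and \eqref{eq:sep} follows.
\end{proof}

We measure the progress made up to time $N$ by
\[
 \Lambda_N=N+\max\nolimits_{n_0\le n<N}L_n.
\]
From \eqref{A2} and the monotonicity of $\Delta_n$, and from \eqref{eq:L} and \eqref{eq:mu}, we obtain
\begin{equation}\label{eq:Lambda}
 \Delta_N\le Ae^{-(\Lambda_N-N)/q},\qquad\log\Lambda_N\le k_N\log k_N+Ck_N.
\end{equation}
Moreover, \eqref{eq:gap} and \eqref{eq:L} show that for $n_0\le n<N$
\begin{equation}\label{eq:far}
 g_n\ge2\Delta_n\quad\Longrightarrow\quad s_n^2\ge c\,g_n^2\max\{\mu_{n+1}/N,\ 1/\Lambda_N\}.
\end{equation}
In particular such steps have $s_n\ge g_n/\Lambda_N$ when $N$ is large.

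\subsection{The number of non-exploratory steps}
Given $N$, we call a step $n\in[n_0,N)$ {\em exploratory} if
\[
 g_n\ge\max\bigl\{2\Delta_n,\ e^{-\sqrt{k_N}}\bigr\}.
\]
By \eqref{eq:far}, the variance at such a step is at least $\mu_{n+1}$ up to a factor $e^{-o(k_N)}$. Let $b_N$ be the number of steps in $[n_0,N)$ that are not exploratory.

\begin{theorem}\label{thm:count}
 For all large $N$,
 \[
  b_N\le C\Bigl(k_N^{d/2}+\log\Lambda_N+k_N^{-d/2}(\log\Lambda_N)^d\Bigr).
 \]
\end{theorem}

Lemma~\ref{lem:ball} controls the steps at which the variance is not too small. The difficulty lies in steps that achieve an almost certain improvement at a point of negligible variance. The next lemma shows that these are few as well.

\begin{lemma}\label{lem:count}
 Let $N\ge25A^2$, $0<a\le1$ and $0<r\le1/2$. The number of steps $n\in[n_0,N)$ such that $\max\{s_n,\eta_n\}\ge a$ and $x_{n+1}$ lies in a given ball of radius $r$ is at most
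 \[
  C\Bigl(1+\frac{\log(N/a)}{\log(1/r)}\Bigr)^d,
 \]
 where $C$ depends only on $d$.
\end{lemma}
\begin{proof}
 Put $R=A\sqrt N$ and $\theta=a/(5R)\ge a/N$. Among the steps to be counted, those with $s_n\ge\theta$ select a $\theta$-independent sequence, so Lemma~\ref{lem:ball} applies to them.

 Let $n_1<n_2<\dots$ be the others. Each such $n$ has $s_n<\theta$ and $\eta_n\ge5R\theta$. By \eqref{eq:EI_lin} we have $m_n(x_{n+1})\ge M_n+\eta_n-\theta$, and then \eqref{eq:residual} gives
 \[
  f(x_{n+1})\ge M_n+\eta_n-2R\theta.
 \]
 Also $M_n+\eta_n\ge\max_Km_n$ by \eqref{eq:EI_lin}. For two such steps $n<n'$ we conclude that
 \[
  f(x_{n'+1})\ge M_{n'}+3R\theta\ge f(x_{n+1})+3R\theta\ge m_n(x_{n'+1})+R\theta.
 \]
 By \eqref{eq:residual}, this forces $\sigma_n(x_{n'+1})\ge\theta$.

 Apply this with $n=n_{2i-1}$ and $n'=n_{2i}$. The points selected at the steps $n_2,n_4,\dots,n_{2i-2}$ are among $x_1,\dots,x_n$. Hence the points selected at the steps $n_2,n_4,n_6,\dots$ form a $\theta$-independent sequence, and Lemma~\ref{lem:ball} applies again.
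\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
 Write $k=k_N$, $\Lambda=\Lambda_N$ and $v_n=\max\{g_n,\Delta_n\}$. A step that is not exploratory belongs to one of the following three classes.

 \step1 Suppose $v_n>e^{-\sqrt k}$ and $g_n<2\Delta_n$. Then $\Delta_n\ge e^{-\sqrt k}/2$, so $\eta_n\ge(2A)^{-q}e^{-q\sqrt k}$ by \eqref{A2}. Cover $K$ by finitely many balls of radius $1/2$. By Lemma~\ref{lem:count} there are at most $C(\sqrt k+\log N)^d\le Ck^{d/2}$ such steps.

 \step2 Suppose $e^{-2\ell}<v_n\le e^{-\ell}$, where $\ell=2^j\sqrt k\le\Lambda$ for some $j\ge0$. By \eqref{A3}, the point $x_{n+1}$ lies within $r=e^{-\ell/(2p)}$ of $x_*$ for large $N$. If $g_n\ge2\Delta_n$, then $s_n\ge v_n/\Lambda$ by \eqref{eq:far}. Otherwise $\eta_n\ge(v_n/(2A))^q$ by \eqref{A2}. In either case $\max\{s_n,\eta_n\}\ge e^{-2q\ell}/\Lambda$ for large $N$.

 Since $N\le\Lambda$, Lemma~\ref{lem:count} bounds the number of these steps by $C(1+\ell^{-1}\log\Lambda)^d$ for each $j$. The sum over $j$ is at most $C\log\Lambda+Ck^{-d/2}(\log\Lambda)^d$.

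 \step3 Suppose $v_n\le e^{-\Lambda}$. Then $x_{n+1}$ lies within $e^{-\Lambda/(2p)}$ of $x_*$, and $\eta_n\ge e^{-\Lambda}$ by the definition of $\Lambda$. By Lemma~\ref{lem:count} there are at most $C$ such steps.
\end{proof}

\begin{corollary}\label{cor:count}
 Let $N$ be large. If $d\ge2$, then
 \begin{equation}\label{eq:few}
  b_N\le C\sqrt N(\log N)^d.
 \end{equation}
 If $d=1$, then $\log\Lambda_N\ge cN$ and $\Delta_N\le\exp(-e^{cN})$.
\end{corollary}
\begin{proof}
 For $d\ge2$, insert \eqref{eq:Lambda} into Theorem~\ref{thm:count} and use $k_N\le k_N^{d/2}\le C\sqrt N$.

 For $d=1$ we have $k_N=N$. Exploratory steps satisfy $s_n\ge e^{-\sqrt N}/\Lambda_N$, so by Lemma~\ref{lem:count} there are at most $C(\sqrt N+\log\Lambda_N)$ of them. Theorem~\ref{thm:count} gives the same bound for the other steps. Hence $N\le C(\sqrt N+\log\Lambda_N)$, and the bound on $\Delta_N$ follows from \eqref{eq:Lambda}.
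\end{proof}

\section{Long Run Behavior of the Design}\label{sec:long}

\subsection{Equidistribution}
We begin with the cases in which almost all steps are exploratory.

\begin{theorem}\label{thm:equi}
 Let Assumption~\ref{ass} hold. Suppose that $d\ge2$, or that $d=1$ and $f'(x_*)\ne0$. Then $\rho_N$ converges weakly to the arcsine law $\rho_K$ in \eqref{eq:arcsine}. In particular, the design is dense in $K$ and
 \[
  \frac1N\sum\nolimits_{n=1}^N\bigl(f_*-f(x_n)\bigr)\longrightarrow\int(f_*-f)\,d\rho_K>0.
 \]
 Moreover $\log\Lambda_N=k_N\log k_N+O(k_N)$, and $\Delta_N\le\exp\bigl(-(ck_N)^{k_N}\bigr)$ for large $N$.
\end{theorem}

For $d=1$ we need a substitute for Theorem~\ref{thm:count}.

\begin{lemma}\label{lem:endpoint}
 If $d=1$ and $f'(x_*)\ne0$, then \eqref{eq:few} holds for large $N$.
\end{lemma}
\begin{proof}
 By symmetry let $K=[-h,h]$, $x_*=h$ and $\kappa=f'(h)>0$. Then \eqref{A3} holds with $p=1$ after enlarging $A$. Let $x_n^+$ be one of $x_1,\dots,x_n$ with $f(x_n^+)=M_n$. Corollary~\ref{cor:count} shows that $x_n^+\to h$.

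 \step1 We show that only finitely many steps have $g_n<2\Delta_n$. If a smooth function $F$ has $n$ zeros in $K$, then $F'$ has $n-1$ zeros, and therefore
 \[
  \max\nolimits_K|F'|\le\frac{(2h)^{n-1}}{(n-1)!}\max\nolimits_K|F^{(n)}|.
 \]
 Apply this to $F=f-m_n$. Cauchy's estimates for the entire function $f$, together with \eqref{eq:prod_upper} and \eqref{A1}, show that $m_n'\to f'$ uniformly on $K$. Next apply it to the functions in \eqref{eq:dual}. It shows that the conditional standard deviation of $\xi(x)-\xi(y)$ after $n$ observations is at most $\ve_n|x-y|$ for $x,y\in K$, where $\ve_n\to0$.

 Now let $n$ be large and $g_n<2\Delta_n$. Put $u=h-x_n^+>0$ and $v=h-x_{n+1}$. Since $(f_*-f(x))/(h-x)\to\kappa$ as $x\to h$, we have $v\le3u$. Under the conditional law of the prior given the data, the variables
 \[
  U=\xi(h)-\xi(x_n^+),\qquad V=\xi(h)-\xi(x_{n+1})
 \]
 have means at least $\kappa u/2$ and $\kappa v/2$, and standard deviations at most $\ve_nu$ and $\ve_nv$. Pointwise, $U_+-(U-V)_+\ge\min\{V,U_+\}\ge\min\{V,vU/(3u)\}$. Taking expectations gives
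 \[
  I_n(h)-I_n(x_{n+1})\ge(\kappa/6-2\ve_n)\,v.
 \]
 Since $x_{n+1}$ maximizes $I_n$, we must have $v=0$. After such a step the error is zero, so no further step of this kind occurs.

 \step2 It remains to count the steps $n<N$ with $2\Delta_n\le g_n<e^{-\sqrt N}$. At most one of them has $g_n=0$. Consider one with $g_n>0$ that is preceded by $j\ge1$ others. Apply \eqref{eq:prod_upper} to $x_n^+$ and to $j-1$ of the points selected at those steps, all different from $x_n^+$. With \eqref{eq:far} and \eqref{A3} this gives
 \[
  g_n/\Lambda_N\le s_n\le2\,(2Ag_n)\bigl(2Ae^{-\sqrt N}\bigr)^{j-1}.
 \]
 Hence $j\le1+CN^{-1/2}\log\Lambda_N\le C\sqrt N\log N$ by \eqref{eq:Lambda}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equi}]
 Write $k=k_N$ and $E_N=N\sqrt k\,(\log N)^{d+1}$. Let $\EE$ be the set of exploratory steps, $N'=|\EE|$ and $Y=\{x_{n+1}:n\in\EE\}$. By Corollary~\ref{cor:count} and Lemma~\ref{lem:endpoint}, we have $N-N'\le C\sqrt N(\log N)^d$.

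 \step1 The sets $\{n+1:n\in\EE\}$ and $\{1,\dots,N'\}$ are subsets of $\{1,\dots,N\}$ of the same size. One is obtained from the other by exchanging at most $N-N'$ elements. Hence \eqref{eq:mu} gives
 \begin{equation}\label{eq:exchange}
  \prod\nolimits_{n\in\EE}\mu_{n+1}\ge(\mu_N/\mu_1)^{N-N'}\mu_1\cdots\mu_{N'}\ge e^{-CE_N}\mu_1\cdots\mu_{N'}.
 \end{equation}
 Deleting the other design points can only increase conditional variances. Therefore \eqref{eq:gram} and \eqref{eq:far} yield
 \begin{equation}\label{eq:det_lower}
  \det G[Y]\ge\prod\nolimits_{n\in\EE}s_n^2\ge e^{-CE_N}\prod\nolimits_{n\in\EE}\max\{\mu_{n+1},1/\Lambda_N\}.
 \end{equation}
 Since $E_N=o(Nk)$, the bounds \eqref{eq:exchange} and \eqref{eq:det_lower} imply \eqref{eq:nearmax}. By Theorem~\ref{thm:fekete} the empirical measure of $Y$ converges to $\rho_K$. So does $\rho_N$, because $N'/N\to1$.

 \step2 Comparing \eqref{eq:det_lower} with the upper bound in \eqref{eq:two}, and using \eqref{eq:exchange}, we find
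 \[
  \sum\nolimits_{n\in\EE}\bigl(\log(1/\mu_{n+1})-\log\Lambda_N\bigr)_+\le CE_N.
 \]
 For large $N$, at least $N/(2\log N)$ steps $n\in\EE$ satisfy $n\ge N-N/\log N$. For these, \eqref{eq:mu} gives $\log(1/\mu_{n+1})\ge k\log k-Ck$. Since $E_N(\log N)/N=o(k)$, it follows that $\log\Lambda_N\ge k\log k-Ck$. The remaining assertions follow from \eqref{eq:Lambda}.
\end{proof}

\begin{remark}
 For $d\ge2$ the same proof covers every $f\in\HH$ with finitely many maximizers. One replaces $|x-x_*|$ in \eqref{A3} by the distance to the set of maximizers, and uses one ball around each of them in Theorem~\ref{thm:count}.
\end{remark}

\subsection{Concentration in dimension one}
At a critical maximizer in one dimension, a nearby point always offers a larger expected improvement than any distant point, once $n$ is large.

\begin{theorem}\label{thm:conc}
 Let Assumption~\ref{ass} hold, with $d=1$ and $f'(x_*)=0$. Then $x_N\to x_*$, and for large $N$
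 \[
  f_*-f(x_N)\le C^N/\sqrt{N!},\qquad cN\le\log\Lambda_N\le CN,\qquad\Delta_N\le\exp(-e^{cN}).
 \]
 In particular, the design is not dense and $\sum_n(f_*-f(x_n))<\infty$.
\end{theorem}
\begin{proof}
 \step1 Let $r_n=\min_{i<n}|x_n-x_i|$ and $D_n(x)=\min_{i\le n}|x-x_i|$. The triangle inequality gives
 \[
  D_{n-1}(x)\,|x-x_n|=D_n(x)\max\{D_{n-1}(x),|x-x_n|\}\ge D_n(x)\,r_n/2.
 \]
 By induction, $\prod_{i\le n}|x-x_i|\ge D_n(x)\prod_{i=2}^n(r_i/2)$. Hence \eqref{eq:prod_lower} implies
 \begin{equation}\label{eq:un}
  \sigma_n(x)\ge u_nD_n(x),\qquad u_n:=(Cn)^{-n}\prod\nolimits_{i=2}^n\min\{1,r_i/2\}.
 \end{equation}
 Note that $u_n\to0$, and that \eqref{eq:sep} gives $\log(1/u_n)\le Cn^2+\sum_{n_0\le i<n}L_i$.

 \step2 For large $n$ there is an interval $J\subset K$ of length $u_n$ on which
 \begin{equation}\label{eq:flat_mean}
  M_n-m_n\le C\sqrt n\,u_n^2+C\sigma_n.
 \end{equation}
 In case (a), take an interval with endpoint $x_*$. On it $f\ge f_*-Cu_n^2$ and $m_n\ge f-\|f\|\sigma_n$.

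 In case (b), the derivative $\xi'$ almost surely does not vanish at the endpoints of $K$, so $x_*$ is an interior point. A best point $x_n^+$ among $x_1,\dots,x_n$ converges to $x_*$ by Corollary~\ref{cor:count}. Take the interval with endpoint $x_n^+$ on which $m_n'(x_n^+)(x-x_n^+)\ge0$. Then \eqref{eq:flat_mean} follows from $m_n(x_n^+)=M_n$ and $|m_n''|\le C\sqrt n$.

 \step3 Some $x\in J$ has $D_n(x)\ge u_n/(3n)$. At this point \eqref{eq:un} gives $\sigma_n(x)\ge u_n^2/(3n)$, and then \eqref{eq:flat_mean} gives $M_n-m_n(x)\le Cn^{3/2}\sigma_n(x)$. By \eqref{eq:EI_exp} we obtain $\eta_n\ge u_n^2e^{-Cn^3}$. Consequently
 \[
  L_n\le Cn^3+2\sum\nolimits_{n_0\le i<n}L_i.
 \]
 The sums $S_n=\sum_{n_0\le i<n}L_i$ thus satisfy $S_{n+1}\le3S_n+Cn^3$, which implies $L_n\le C3^n$. With Corollary~\ref{cor:count}, this proves the bounds on $\Lambda_N$ and $\Delta_N$.

 Finally $s_n\le C^n/\sqrt{n!}$ by \eqref{eq:prod_upper}. Inserting these bounds into \eqref{eq:gap} gives $g_n\le C^n/\sqrt{n!}$ with a larger $C$, and $x_n\to x_*$ follows from \eqref{A3}.
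\end{proof}

\subsection{Sharpness of the error bounds}
For a particular function the algorithm may evaluate $x_*$ exactly, so a lower bound on $\Delta_N$ cannot hold throughout case (a). On sample paths, the error bounds above have the correct order.

\begin{theorem}\label{thm:sharp}
 Let Assumption~\ref{ass}(b) hold. Almost surely on the event that $x_*$ is not a vertex of $K$, we have for all large $N$
 \begin{align*}
  \exp\bigl(-(Ck_N)^{k_N}\bigr)&\le\Delta_N\le\exp\bigl(-(ck_N)^{k_N}\bigr)&&\text{if }d\ge2,\\
  \exp(-e^{CN})&\le\Delta_N\le\exp(-e^{cN})&&\text{if }d=1.
 \end{align*}
\end{theorem}
\begin{proof}
 The upper bounds are contained in Theorems~\ref{thm:equi} and~\ref{thm:conc}. Given $\FF_n$, the variable $\partial_j\xi(x_{n+1})$ is normal with standard deviation $v_{n,j}=\sigma^{(j)}(x_{n+1}|x_1,\dots,x_n)$. By \eqref{eq:prod_lower} and \eqref{eq:sep},
 \[
  v_{n,j}\ge(Cn)^{-2n}e^{-nL_n}>0.
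 \]
 The event $|\partial_j\xi(x_{n+1})|\le v_{n,j}/n^2$ has probability at most $n^{-2}$. By the Borel--Cantelli lemma it occurs for only finitely many $n$, for each $j$. In addition, almost surely no partial derivative of $\xi$ vanishes at any design point.

 If $x_*$ is not a vertex, then $\partial_j\xi(x_*)=0$ for some $j$. Hence $x_*$ is never evaluated, and \eqref{A3} gives for large $n$
 \[
  v_{n,j}/n^2\le|\partial_j\xi(x_{n+1})|\le C|x_{n+1}-x_*|\le Cg_n^{1/p}.
 \]
 It follows that $\log(1/\Delta_N)\le CN\Lambda_N$. The upper bounds on $\Lambda_N$ in Theorems~\ref{thm:equi} and~\ref{thm:conc} complete the proof.
\end{proof}

\end{document}
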